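\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Gr}{\mathsf{Greedy}}
\newcommand{\Pa}{\mathsf{Patient}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\OMN}{\mathsf{OMN}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Exact Losses and the Value of Departure Information\\ in Dynamic Bipartite Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the bipartite matching market of Kakimura and Zhu, in which agents arrive and depart at random and the two sides have densities $d_a$ and $d_b$. They bounded six losses: those of the 1-sided and 2-sided Greedy and Patient algorithms, of the optimal algorithm without departure information, and of the omniscient algorithm. We determine all six exactly in the large-market limit, for all $d_a,d_b>0$. In particular, the 2-sided Greedy algorithm is exactly optimal without departure information, and the two 1-sided algorithms have equal loss.

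We then measure the value of departure information at large densities. If departures are announced on one side of a balanced market of density $d$, the optimal loss is asymptotic to $W(1)/d=0.567\ldots/d$, where $W$ is the Lambert function. Without announcements it is $(\log 2)/d$, and the 1-sided Patient algorithm loses $(\log d)/d$. If departures are announced on both sides and $d_a-d_b\gg\log^2d_a$, the optimal loss of the short side is asymptotic to $e^{-d_a}/(d_a-d_b)$, against $e^{-d_a}/d_a$ for the omniscient algorithm.
\end{abstract}

\section{Introduction}

The planner of a labor market or a freight exchange chooses both the pairs and the time at which they are formed. Waiting gives an agent more possible partners, but she may leave in the meantime. Akbarpour, Li and Oveis Gharan~\cite{ALO} modeled this trade-off on a sparse random network. They compared the \emph{Greedy} algorithm, which matches agents on arrival, with the \emph{Patient} algorithm, which matches them just before departure.

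Kakimura and Zhu~\cite{KZ} studied the bipartite version, which has two new features. The market can be unbalanced, and it can be \emph{1-sided}, meaning that only one side makes decisions. They showed that Patient is exponentially better than Greedy in a balanced 2-sided market, and that the two have losses of similar order in a 1-sided market.

Their bounds leave a logarithmic gap for Greedy and an unspecified constant in the exponent for Patient. On the short side of an unbalanced market, their upper bounds turn out to be exponentially far from the truth. It also remained open how much a planner can gain when she learns of departures on one side only.

\subsection{Our Contributions}

We obtain the following results.
\begin{itemize}
\item We replace the bounds in the main theorems of~\cite[Theorems 3.1--3.5]{KZ} by exact limits, valid for all densities.
\item We find the asymptotically optimal loss when departures are announced on one side. The result covers all markets except those in which the announcing side has the larger density, by at most a logarithmic amount.
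\item We find the asymptotically optimal loss when departures are announced on both sides and the imbalance exceeds the squared logarithm of the density. For every imbalance, Patient is optimal up to a polynomial factor.
\end{itemize}

\paragraph{Model}
The two sides $U$ and $V$ have densities $a=d_a$ and $b=d_b$, and $\delta=a-b$. The loss $\LL_b$ is the fraction of agents in $V$ who leave unmatched. It determines the loss of $U$. We write $\OPT$, $\OPT_1$ and $\OPT_2$ for the best online algorithms that are told of imminent departures on neither side, on $V$ only, and on both sides. The omniscient algorithm $\OMN$ knows the whole future.

\paragraph{Theoretical Guarantee}
Table~\ref{tab} shows what our theorems give at large densities.

\begin{table}[ht]
\centering
\caption{The loss $\LL_b$ for $a\ge b$. The last two columns are correct up to a factor $1+o(1)$ as $a\to\infty$, with $\rho>1$ fixed.}\label{tab}
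\medskip
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{c|c||c|c}
\hline
Algorithm & Upper bound in~\cite{KZ} & $a=b=d$ & $a=\rho b$\\ \hline\hline
$\Gr_1$, $\Pa_1$ & $\log(b+3)/b$ & $(\log d)/d$ & $e^{-\delta}$\\
$\Gr_2$, $\OPT$ & $\log(b+3)/b$ & $(\log 2)/d$ & $e^{-\delta}/a$\\
$\OPT_1$ & & $W(1)/d$ & $e^{-\delta}/a$\\ \hline
$\Pa_2$ & $e^{-\max\{\delta,\,a/(1+b)\}}$; $2e^{-Cd}$ if $a=b$ & $e^{-d/2}/2$ & $\rho\log\frac{\rho}{\rho-1}\cdot e^{-a}/\delta$\\
$\OPT_2$ & & $e^{-d/2+O(\log d)}$ & $e^{-a}/\delta$\\
$\OMN$ & & $e^{-d}/d$ & $e^{-a}/a$\\ \hline
\end{tabular}
\end{table}

In a balanced market, information about one side is useful, but it lowers the optimal loss only by the factor $W(1)/\log 2\approx0.818$. In a market with a fixed ratio $\rho>1$ it is asymptotically useless, whichever side it concerns. There, even the Greedy algorithms have exponentially small loss on the short side. Moreover, $\Pa_2$ comes within a constant factor of $\OMN$, whereas in the balanced case every online algorithm is exponentially worse than $\OMN$.

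\paragraph{Technical Highlights}
The lower bounds for online algorithms are inequalities between time averages of pool sizes. To attain them we design two algorithms under which almost every lost agent of $V$ is one who never had a neighbor. We analyze these algorithms without proving that their equilibria are stable: the planner builds an equilibrium state and rebuilds it at long intervals. For $\OMN$ we combine a variational formula for maximum matchings with a rearrangement inequality that removes the time coordinate.

\subsection{Related Work}

\paragraph{Matching Markets with Departures}
The closest work is~\cite{KZ}; the bounds and theorem numbers we quote are those of its arXiv version. For the non-bipartite market, Akbarpour et al.~\cite{ALO} proved the upper bounds $(\log 2)/d$ and $e^{-d/2}/2$ for Greedy and Patient. The idea of bounding the loss by the agents who never have a neighbor is theirs. Our proof that Greedy is optimal adapts a counting argument of Anderson et al.~\cite{AAGK} for a market without departures. Dai and He~\cite{DH} used differential equations for Greedy and Patient in a market with easy and hard types. B\"aumler et al.~\cite{BBKZ} treated general sojourn distributions, and Ashlagi, Nikzad and Strack~\cite{ANS} treated imbalance when the compatibility probability is constant.

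\paragraph{Maximum Matchings in Random Graphs}
The matching number of a sparse random graph was found by Karp and Sipser~\cite{KS}, and for general degrees by Bordenave, Lelarge and Salez~\cite{BLS}. Ameen, Sentenac and Yu~\cite{ASY} gave a variational formula for bipartite graphs with two types on each side. We need its analogue for a continuum of types and include a proof. That proof uses the interpolation method (see~\cite{BGT}) and a perturbation in the spirit of the pinning argument of Coja-Oghlan et al.~\cite{CEGHR}.

\subsection{Organization}
Section~\ref{s:model} defines the model, Section~\ref{s:main} states the results, and Section~\ref{s:over} outlines the proofs. Sections~\ref{s:chains}--\ref{s:omn} and Appendix~\ref{s:app} contain the proofs. Section~\ref{s:concl} lists what remains open.

\section{Model Definition}\label{s:model}

\paragraph{Bipartite Matching Market}
Fix $a,b>0$ and let $p=1/n$. The market is empty at time $0$ and runs until time $T$. Agents of $U$ and $V$ arrive as independent Poisson processes of rates $an$ and $bn$. Each pair in $U\times V$ is compatible independently with probability $p$. Each agent becomes \emph{critical} after an independent exponential time of mean one. She then \emph{perishes} unless she has been matched or is matched at that instant.

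An agent is \emph{alive} from her arrival to her critical time, whether or not she is matched. The \emph{pool} consists of the unmatched alive agents. It has $A_t$ agents of $U$ and $B_t$ agents of $V$ at time $t$, and only compatible agents in the pool can be matched. The numbers of alive agents are Poisson with means $an(1-e^{-t})$ and $bn(1-e^{-t})$, and they dominate $A_t$ and $B_t$.

\paragraph{Loss}
Let $\ell_a$, $\ell_b$ and $m$ be the expected numbers of perished agents of $U$, perished agents of $V$, and matches, each divided by $nT$. The losses of~\cite{KZ} are $\LL_a=\ell_a/a$, $\LL_b=\ell_b/b$ and $\LL=(\ell_a+\ell_b)/(a+b)$. We always let $n,T\to\infty$, at arbitrary relative speeds, with $a,b$ fixed. In the limit,
\begin{equation}\label{cons}
\ell_a=a-m,\qquad \ell_b=b-m,\qquad \ell_a-\ell_b=\delta:=a-b .
\end{equation}
Thus $\ell_b$ determines all three losses.

\paragraph{Greedy and Patient Algorithms}
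A \emph{greedy} agent tries to match on arrival, and a \emph{patient} agent tries at her critical time. She takes a uniformly random neighbor in the pool if there is one. In $\Gr_2$ and $\Pa_2$ all agents are greedy or patient, respectively. In $\Gr_1$ and $\Pa_1$ this holds for $V$, and the agents of $U$ make no attempts.

\paragraph{Optimal and Omniscient Algorithms}
An \emph{online} algorithm may use the whole past and may randomize. It has \emph{departure information} on a side if it is told when an agent of that side becomes critical and may match her at that instant. Otherwise it sees only that she has left. The algorithms $\OPT$, $\OPT_1$ and $\OPT_2$ minimize the loss among online algorithms with departure information on neither side, on $V$, and on both sides. The algorithm $\OMN$ minimizes the loss given the entire realization.

Kakimura and Zhu define no optimal 1-sided algorithm, because an agent who may act at any time can imitate her partner. Imitating a patient partner, however, requires knowing when that partner departs. We therefore distinguish the two markets by information. The class defining $\OPT_1$ contains $\Gr_1$, $\Pa_1$ and $\Gr_2$.

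Statements about $\OPT_1$ and $\OPT_2$ hold for every limit point of the loss as $n,T\to\infty$. The limit $a\to\infty$ is taken afterwards, uniformly for $b$ in the stated range, and $f\sim g$ means $f/g\to1$.

\section{Main Results}\label{s:main}

Let $W(s)$ be the solution of $We^W=s$ for $s\ge 0$, and put
\[
\beta=\frac{be^{-\delta}}{a+1}.
\]

\subsection{2-sided Matching Algorithms}

\begin{theorem}\label{t:g2}
For all $a,b>0$, both $\Gr_2$ and $\OPT$ have $(\ell_a,\ell_b)=(x,y)$, where $(x,y)$ is the unique nonnegative solution of
\begin{equation}\label{g2}
a-x=b-y=a(1-e^{-y})+b(1-e^{-x}).
\end{equation}
In particular, $W(\beta)\le\ell_b(\Gr_2)\le\beta$.
\end{theorem}

\begin{theorem}\label{t:p2}
For all $a,b>0$, the algorithm $\Pa_2$ has $(\ell_a,\ell_b)=(xe^{-y},ye^{-x})$, where $(x,y)$ is the unique nonnegative solution of
\begin{equation}\label{p2}
x+y(1-e^{-x})=a,\qquad y+x(1-e^{-y})=b.
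\end{equation}
\end{theorem}

\begin{theorem}\label{t:omn}
For all $a,b>0$,
\[
\ell_b(\OMN)=\max\Big\{z+w+\frac{zw}{1+z}+\frac{zw}{1+w}\Big\}-a,
\]
where the maximum is over the solutions $z,w>0$ of
\begin{equation}\label{omn}
z(1+w)=ae^{-w/(1+z)},\qquad w(1+z)=be^{-z/(1+w)}.
\end{equation}
If $a\ge b$ and $a\to\infty$, then $\LL_b(\OMN)\sim e^{-a}/a$.
\end{theorem}

The next theorem shows how close an online algorithm can come to $\OMN$.

\begin{theorem}\label{t:o2}
Let $a\ge b$.
\begin{itemize}
\item[(i)] We have $\ell_b(\Pa_2)\le(a+1)(b+1)\,\ell_b(\OPT_2)$.
\item[(ii)] If $a\to\infty$ and $\delta/\log^2a\to\infty$, then $\LL_b(\OPT_2)\sim e^{-a}/\delta$.
\end{itemize}
\end{theorem}

\subsection{1-sided Matching Algorithms}

\begin{theorem}\label{t:one}
For all $a,b>0$, we have $\ell_b(\Gr_1)=\ell_b(\Pa_1)=W(be^{-\delta})$.
\end{theorem}

Thus $\Pa_1$ gains nothing from its departure information. A better algorithm does gain.

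\begin{theorem}\label{t:o1}
For all $a,b>0$, we have $\ell_b(\OPT_1)\ge W(\beta)$. Moreover:
\begin{itemize}
\item[(i)] If $a\ge b$ and $a\to\infty$, then $\ell_b(\OPT_1)\sim W(\beta)$.
\item[(ii)] If $a<b$, then $\ell_a(\Gr_2)\le\exp(4ae^{a-b})\,\ell_a(\OPT_1)$.
\end{itemize}
\end{theorem}

By (ii), information about the long side is asymptotically useless once $b-a-\log a\to\infty$.

\medskip\noindent\textbf{Remark.}
Table~\ref{tab} follows from these theorems. Only three entries need a calculation. If $a=b=d$, uniqueness forces $x=y$ in \eqref{g2} and \eqref{p2}. They become $2e^{-x}=1+x/d$ and $2x=d+xe^{-x}$, so $x\to\log2$ and $x=d/2+o(1)$, respectively. If $a=\rho b$, then \eqref{p2} gives $xe^{-y}=\delta+\ell_b$ and $x+y=a+\ell_b$. Hence $x\ge\delta$, $\ell_b\le be^{-\delta}=o(1)$ and $e^y\le a/\delta$. It follows that $e^y\to\rho/(\rho-1)$ and $\ell_b\sim ye^ye^{-a}$.

\section{Performance Analysis: Proof Overview}\label{s:over}

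Under the four local algorithms, the scaled pool sizes follow a differential equation that contracts $\ell^1$ distance. Its unique equilibrium gives the loss (Section~\ref{s:chains}).

For a general online algorithm, let $xn$ and $yn$ be the average pool sizes. An agent of $V$ never has a neighbor with probability at least $e^{-x}/(a+1)$. Each kind of information limits $x$ in its own way (Section~\ref{s:lb}). Without information on $U$, the value $x$ equals the loss rate $\ell_a$, which leads to the Lambert function. With information on both sides, $x+y\le a+\ell_b$, while $y$ must be about $\log(a/\delta)$ or more for the critical agents of $U$ to find partners.

The algorithms of Section~\ref{s:ub} meet these limits. Each keeps a partner in reserve for the waiting agents of $V$ that have had a neighbor.

We use two standard results.

\begin{fact}[Kurtz~\cite{Kurtz}; see also~\cite{DN}]\label{kurtz}
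Let $Z^n$ be a Markov chain on $n^{-1}\mathbb Z_+^k$ that jumps from $z$ to $z+e/n$ at rate $nr^n_e(z)$, where $e$ ranges over a fixed finite set. Suppose that each $r_e^n$ converges, uniformly on compact sets, to a smooth function $r_e$. Call $f=\sum_ee\,r_e$ the \emph{drift}. If $z(t)$ solves $\dot z=f(z)$ on $[0,H]$ and $Z^n_0\to z(0)$ in probability, then $\sup_{t\le H}|Z^n_t-z(t)|\to0$ in probability.
\end{fact}

\begin{fact}[Poincar\'e--Miranda]\label{pm}
Let $f$ be a continuous map from a box $\prod_{i\le k}[s_i,t_i]$ to $\mathbb R^k$. If for every $i$ we have $f_i\ge0$ on the face $z_i=s_i$ and $f_i\le0$ on the face $z_i=t_i$, then $f$ has a zero in the box.
\end{fact}

\section{Steady States of the Markov Chains}\label{s:chains}

We prove Theorems~\ref{t:p2} and~\ref{t:one}, and the part of Theorem~\ref{t:g2} that concerns $\Gr_2$.

A greedy agent inspects only her own new edges, and a patient agent inspects only edges that leave the market with her. Hence $(A_t,B_t)$ is a Markov chain under each of the four algorithms, as shown in~\cite{KZ}. An attempt against $j$ agents fails with probability $(1-p)^j$. At the scaled state $(x,y)=(A_t,B_t)/n$, the drifts and the scaled rates of perishing are therefore as follows.
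\[
\begin{array}{c|c|c|c}
 & f_1 & f_2 & \text{perishing}\\ \hline
\Gr_2 & ae^{-y}-x-b(1-e^{-x}) & be^{-x}-y-a(1-e^{-y}) & (x,\ y)\\
\Pa_2 & a-x-y(1-e^{-x}) & b-y-x(1-e^{-y}) & (xe^{-y},\ ye^{-x})\\
\Gr_1 & a-x-b(1-e^{-x}) & be^{-x}-y & (x,\ y)\\
\Pa_1 & a-x-y(1-e^{-x}) & b-y & (x,\ ye^{-x})
\end{array}
\]

\begin{lemma}
In each case $f$ has a unique nonnegative zero $z^*$, and $(\ell_a,\ell_b)$ converges to the rates of perishing at $z^*$.
\end{lemma}

\begin{proof}
In each case $f_1\le a-x$, $f_2\le b-y$, $f_1(0,y)\ge0$ and $f_2(x,0)\ge0$. So the box $Q=[0,a+1]\times[0,b+1]$ is forward invariant and contains every nonnegative zero. It contains a zero $z^*$ by Fact~\ref{pm}. Differentiation gives
\[
\partial_xf_1+|\partial_xf_2|\le-e^{-y},\qquad \partial_yf_2+|\partial_yf_1|\le-e^{-x}.
\]
Both right sides are at most $-c$ on $Q$ for some $c>0$. The difference $\Delta$ of two solutions in $Q$ satisfies $\dot\Delta=M\Delta$, where $M$ is an average of Jacobians. Thus $\|\Delta(t)\|_1\le e^{-ct}\|\Delta(0)\|_1$, and $z^*$ is unique.

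Given $\eps>0$, choose $t_0$ so that all solutions from $Q$ are within $\eps$ of $z^*$ at time $t_0$. By Fact~\ref{kurtz} and compactness, the chain started in $Q$ is within $2\eps$ of $z^*$ at time $t_0$ with probability $1-o(1)$, uniformly in the starting point. By Poisson domination, the chain lies in $Q$ at time $t-t_0$ with probability $1-o(1)$, uniformly in $t\ge t_0$. So the same estimate holds uniformly at all times $t\ge t_0$. Poisson domination also gives uniform integrability. Since $(\ell_a,\ell_b)$ is the time average of the expected rates of perishing, the lemma follows.
\end{proof}

For $\Gr_2$ and $\Pa_2$, the equation $f=0$ is \eqref{g2} and \eqref{p2}, respectively. For both 1-sided algorithms it gives $\ell_b=be^{-x}$ and $x=\delta+be^{-x}$, so $\ell_be^{\ell_b}=be^{-\delta}$. Finally, \eqref{g2} says that $x=y+\delta$ and
\[
y+a(1-e^{-y})=be^{-\delta}e^{-y}.
\]
The left side lies between $(a+1)ye^{-y}$ and $(a+1)y$. Hence $W(\beta)\le y\le\beta$.

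\section{Upper Bounds of Loss}\label{s:ub}

\subsection{Preliminaries for Upper-Bounding Loss}

Our algorithms keep agents in small groups. They may \emph{abandon} an agent, which means ignoring her from then on. An agent who perishes or is abandoned is \emph{lost}.

\begin{lemma}\label{restart}
Fix $a,b$. Consider a rule under which the numbers of groups of finitely many kinds, together with the number of lost agents of $V$, form after division by $n$ a chain as in Fact~\ref{kurtz}. Suppose that the drift of the group counts vanishes at $z^*$, and that agents of $V$ are lost there at scaled rate $g$. Suppose also that for some $t_1$, after an empty market is left alone for time $t_1$, the planner can with probability $1-o(1)$ start this chain from counts $nz^*+o(n)$. Then the optimal $\ell_b$, among algorithms with the information that the rule uses, is at most $g$.
\end{lemma}

\begin{proof}
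Divide time into epochs of length $t_1+H$. In each epoch, abandon all earlier agents, wait for time $t_1$, form the groups, and run the rule for time $H$. By Fact~\ref{kurtz}, the rule loses $n(gH+o(1))$ agents of $V$ in probability. The same holds in expectation, since the number lost is at most the number of arrivals. At most $bnt_1$ agents of $V$ arrive during the wait, and at most $bn$ remain at the end, in expectation. Thus
\[
\ell_b\le\frac{gH+bt_1+b}{t_1+H}.
\]
Now let $H\to\infty$.
\end{proof}

\subsection{$\OPT_1$: The Star Algorithm}

We prove the upper bound in Theorem~\ref{t:o1}(i). If $\beta\le\beta_0$, then $\ell_b(\Gr_2)\le\beta\le e^{\beta_0}W(\beta)$. So it suffices to fix $\beta_0>0$ and $0<\eps<0.002$, and to show that
\begin{equation}\label{goal1}
\ell_b(\OPT_1)\le W(\beta)+\eps\qquad\text{if $a\ge b$, $\beta\ge\beta_0$ and $a$ is large.}
\end{equation}
In this range $0\le\delta\le\log(1/\beta_0)$ and $W(\beta)<W(1)<0.568$.

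\paragraph{Algorithm}
Let $K$ be a large integer depending only on $\eps$. The groups are \emph{single} agents and \emph{stars}. A star has a center in $U$ and between $2$ and $K$ leaves in $V$, all adjacent to the center. Whenever a star would have exactly one leaf, that leaf is matched with the center.
\begin{enumerate}
\item If an arriving agent of $U$ has $j\ge1$ single neighbors, then $\min\{j,K\}$ of them become her leaves. If she has none but is adjacent to a leaf, she is matched with an adjacent leaf from the smallest possible star. Otherwise she becomes single.
\item An arriving agent of $V$ is matched with a single neighbor if she has one. If not, she considers the largest star whose center is adjacent to her, and joins it if it has fewer than $K$ leaves. In all other cases she becomes single.
\item A critical leaf is matched with her center. When this happens, or when a center perishes, the remaining leaves become single.
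\end{enumerate}
The rule uses departure information only on $V$, and the only agents of $V$ who perish are single.

\paragraph{Markov Chain}
The rule inspects only the edges of new arrivals, so the group counts form a Markov chain. Let $y$, $x_0$ and $x_k$ be the scaled numbers of single agents of $V$, single agents of $U$, and stars with $k$ leaves. Put $x=x_0+\sum_{k=2}^Kx_k$ and $c_k(y)=\Pr[\mathrm{Poisson}(y)\ge k]$. Sums over star sizes start at $2$.

Arrivals in $U$ remove leaves from stars of size $k$ at scaled rate $R_k$, and arrivals in $V$ select stars of size $k$ at scaled rate $P_k$, where
\[
R_k=a\,e^{-y-\sum_{j<k}jx_j}\,(1-e^{-kx_k}),\qquad
P_k=b\,e^{-x+\sum_{j<k}x_j}\,(e^{x_k}-1).
\]
Set $P_1=0$. Step 3 destroys a star of size $k$ at rate $k+1$, and thereby creates single agents at rate $k+k(k-1)=k^2$. The drifts of $y$ and of $\sum_{j\ge k}x_j$, for $2\le k\le K$, are thus
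\begin{align*}
f_y&=be^{-x}+P_K+\sum_kk^2x_k-y-a\sum_{k=1}^Kc_k(y),\\
f_k&=ac_k(y)+P_{k-1}-R_k-\sum_{j\ge k}(j+1)x_j .
\end{align*}
The number of agents of $U$ minus the number of agents of $V$ has scaled drift $\delta-x+y$. These $K+1$ linear functions of the state are independent. So a state is an equilibrium if $x=y+\delta$ and $f_y=f_2=\dots=f_K=0$.

\paragraph{Existence of an Equilibrium}
Substitute $x=y+\delta$ and consider the box
\[
W(\beta)\le y\le W(\beta)+\eps,\qquad 0\le x_k\le\bar x_k\quad(2\le k\le K).
\]
The numbers $\bar x_2,\dots,\bar x_6$ are listed below, and $\bar x_k=2^{6-k}\bar x_6$ for $k\ge7$. Summing over all $k\ge2$ gives $\sum\bar x_k=0.261$ and $\sum k\bar x_k=0.82$.

In the box, for large $a$, we have $y\le0.57$ and $be^{-x}\le(a+1)W(\beta)\le0.57a$. Since $b/a\to1$, this also gives $x\ge1/2$, so $x_0=x-\sum x_k$ is positive. Define $g_1=0$ and
\[
r_k=e^{-0.57-\sum_{j<k}j\bar x_j}(1-e^{-k\bar x_k}),\qquad
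g_k=0.57\,e^{\sum_{j<k}\bar x_j}(e^{\bar x_k}-1).
\]
Then $P_k\le ag_k$ throughout the box, and $R_k\ge ar_k$ on the face $x_k=\bar x_k$. Direct evaluation gives:
\[
\begin{array}{r|ccccc}
k&2&3&4&5&6\\ \hline
\bar x_k&0.112&0.073&0.039&0.019&0.009\\
c_k(0.57)+g_{k-1}\le&0.1122&0.0879&0.0511&0.0276&0.0138\\
r_k\ge&0.1134&0.0889&0.0524&0.0281&0.0148
\end{array}
\]
For $k\ge7$ we have
\[
r_k\ge e^{-1.39}k\bar x_k\ge1.7\bar x_k,\qquad
g_{k-1}\le0.57e^{0.261}\bar x_{k-1}\le1.5\bar x_k,\qquad
c_k(0.57)\le\frac{0.57^k}{k!}\le0.1\bar x_k .
\]
Hence $f_k<0$ on the face $x_k=\bar x_k$ for every $k$. On the face $x_k=0$, we have $f_k\ge ac_K(W(\beta_0))-2>0$ for large $a$.

On the face $y=W(\beta)$ we have $be^{-x}=(a+1)y$. Since $\sum_{k\ge1}c_k(y)=y$, this gives $f_y\ge0$. On the opposite face,
\[
f_y\le-(a+1)\eps+a\Big(g_K+\sum_{k>K}c_k(0.57)\Big)+\sum_kk^2\bar x_k,
\]
which is negative if $K$ and then $a$ are large. Fact~\ref{pm} now yields an equilibrium, at which agents of $V$ are lost at rate $y\le W(\beta)+\eps$.

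\paragraph{Bounding the Loss}
It remains to build this state. After one unit of time, each side has at least $0.6bn$ agents with high probability. We need only $O(n)$ of them, with a constant independent of $a$.

Examine $n$ agents of $U$ in turn, making each the center of a required star whenever possible. For large $b$, each has at least $K$ unused neighbors with conditional probability at least $1/2$. So with high probability we obtain the at most $0.261n$ stars that we need. Any remaining agents can serve as the single agents. Lemma~\ref{restart} now gives \eqref{goal1}.\qed

\subsection{$\OPT_2$: The Reserve Algorithm}

We prove the upper bound in Theorem~\ref{t:o2}(ii). Here $o(1)$ refers to $a\to\infty$. Let $\eps=a^{-1/2}$. The planner randomly labels each edge red, blue or both, so that the red and blue graphs are independent with edge probabilities $\eps p$ and $p'$, where $(1-\eps p)(1-p')=1-p$. Note that $np'\to1-\eps$ as $n\to\infty$.

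\paragraph{Algorithm}
The groups are \emph{free} agents of $U$, \emph{waiting} agents of $V$, and \emph{couples} $(u,v)\in U\times V$ joined by a red edge.
\begin{enumerate}
\item An arriving agent $v\in V$ takes the first available option:
\begin{enumerate}
\item form a couple with a free red neighbor;
\item match with a free neighbor;
\item match with a neighbor $u$ who is in a couple $(u,v')$, after which $v'$ is matched with a free blue neighbor if she has one and is abandoned if not;
\item wait.
\end{enumerate}
\item An arriving agent of $U$ is matched with a waiting neighbor if she has one. Otherwise she becomes free.
\item A couple is matched when either member becomes critical.
\item If a free agent becomes critical and has a blue neighbor $v$ in a couple $(u,v)$, she is matched with $v$, and $u$ becomes free.
\end{enumerate}

\paragraph{Markov Chain}
A blue edge at a coupled agent of $V$ is inspected only when one of its ends is about to leave the groups. Thus the blue edges between coupled agents of $V$ and the agents of $U$ in the groups remain independent, and the counts form a Markov chain.

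Let $w$, $y$ and $s$ be the scaled numbers of free agents, couples and waiting agents, and put $x=w+y$. Option 1(c) is used at rate $S=be^{-w}(1-e^{-y})$. The drifts are
\begin{align*}
f_s&=be^{-x}-s-a(1-e^{-s}),\\
f_x&=a-x-y-\big[a(1-e^{-s})+b(e^{-\eps w}-e^{-w})+S(2-e^{-(1-\eps)w})\big],\\
f_y&=b(1-e^{-\eps w})-S-2y-w(1-e^{-(1-\eps)y}).
\end{align*}
Agents of $V$ are lost at rate $g=s+Se^{-(1-\eps)w}$.

\paragraph{Existence of an Equilibrium}
Let $s=s(x)>0$ be the unique root of $f_s$. Consider the box
\[
a-2\log a-1\le x\le a,\qquad 0\le y\le2\log a.
\]
For large $a$ we have $w\ge0.9a$ there. So the bracket in $f_x$ is positive and $o(1)$, and
\[
f_x=a-x-y-o(1),\qquad f_y=b-x-y+we^{-(1-\eps)y}+o(1).
\]
Thus $f_x$ has the signs required in Fact~\ref{pm}. On the face $y=0$ we have $f_y=b(1-e^{-\eps w})\ge0$. On the face $y=2\log a$ we have $f_y\le1-\delta+o(1)<0$. Hence there is an equilibrium.

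\paragraph{Bounding the Loss}
At the equilibrium, $x=a-y-o(1)$ and $we^{-(1-\eps)y}=\delta+o(1)$. Since $\eps y=o(1)$, we obtain $e^{-x}\le(1+o(1))(a/\delta)e^{-a}$. Also $s\le be^{-x}=o(1)$, so $f_s=0$ gives $s\sim be^{-x}/(a+1)$. Therefore
\[
g\le(1+o(1))\frac{be^{-a}}{\delta}+be^{-(2-\eps)w}=(1+o(1))\frac{be^{-a}}{\delta}.
\]

The equilibrium satisfies $x<a$, $y\le b/2$ and $s=o(b)$. To build it, wait until, with high probability, there are more than $xn$ agents of $U$ and $0.9bn$ agents of $V$. Examine the agents of $V$ in turn, coupling each with an unused red neighbor until there are $\lfloor yn\rfloor$ couples. At least $0.9an$ agents of $U$ are unused throughout, so each trial succeeds with probability at least $3/4$. Thus the procedure succeeds with high probability. It inspects no blue edge, and it leaves enough agents to serve as the free and waiting ones. Lemma~\ref{restart} completes the proof.\qed

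\section{Lower Bounds}\label{s:lb}

Take any sequence of online algorithms with $n,T\to\infty$. Pass to a subsequence along which $\ell_a,\ell_b,m$ converge, as do
\[
x=\frac1{nT}\int_0^T\E[A_t]\,dt,\qquad y=\frac1{nT}\int_0^T\E[B_t]\,dt .
\]
We use the same letters for the limits.

\begin{lemma}\label{avg}
The following hold.
\begin{itemize}
\item[(i)] Without departure information on $U$ we have $\ell_a=x$, and likewise $\ell_b=y$ for $V$.
\item[(ii)] $m\le a(1-e^{-y})+b(1-e^{-x})$.
\item[(iii)] $\ell_b\ge be^{-x}/(a+1)$ and $\ell_a\ge ae^{-y}/(b+1)$.
\item[(iv)] $x+y\le a+\ell_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Agents in the pool become critical at scaled average rates $x$ and $y$. Without departure information they all perish, which gives (i).

An agent of $V$ arriving at time $t$ has no neighbor in the pool with probability $\E(1-p)^{A_t}$. By Jensen's inequality, the time average of this probability is at least $e^{-x}$ in the limit. The symmetric statement holds for $U$. In each matched pair, the later agent had a neighbor in the pool on arrival. This gives (ii).

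Independently of the pool, an agent of $V$ becomes critical before the next compatible arrival with probability $1/(a+1)$. If she also had no neighbor on arrival, she perishes. Agents still alive at time $T$ contribute $O(1/T)$. This and its mirror image give (iii).

Agents of $U$ leave at their own critical times at rate $x$. Further agents of $U$ are matched with critical agents of $V$ at rate $y-\ell_b$. The sum is at most $a$, which gives (iv).
\end{proof}

\subsection{Lower Bound for $\OPT$}

By \eqref{cons} and Lemma~\ref{avg}(i),(ii), we have $x=y+\delta$ and
\[
b-y\le a(1-e^{-y})+b(1-e^{-y-\delta}).
\]
The left side decreases in $y$ and the right side increases. They are equal at the solution of \eqref{g2}. Hence $\ell_b\ge\ell_b(\Gr_2)$, which completes the proof of Theorem~\ref{t:g2}.\qed

\subsection{Lower Bound for $\OPT_1$}

Here $x=\ell_a=\delta+\ell_b$. Lemma~\ref{avg}(iii) gives $\ell_b\ge\beta e^{-\ell_b}$, that is, $\ell_b\ge W(\beta)$. With Section~\ref{s:ub}, this proves Theorem~\ref{t:o1}(i).

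For part (ii), let $a<b$ and $\beta'=ae^{a-b}/(b+1)$. By Theorem~\ref{t:g2} with the sides exchanged, $\ell_a(\Gr_2)\le\beta'$. So we may assume $x\le\beta'$.

For an alive agent $u\in U$, let $N_u$ count her alive compatible agents. It is Poisson with mean at most $b$, so $\E(N_u-3b)_+\le\E e^{N_u-3b}\le e^{-b}$. The number of edges in the pool is at most
\[
3bA_t+\sum_{u\text{ alive}}(N_u-3b)_+ .
\]
A critical agent of $V$ survives only if she has such an edge. Therefore $y\le\ell_b+3bx+ae^{-b}$, where $\ell_b=b-a+x$. By Lemma~\ref{avg}(iii),
\[
x\ge\beta'\exp\big(-(3b+1)x-ae^{-b}\big)\ge\beta'\exp(-4ae^{a-b}).
\]
This proves Theorem~\ref{t:o1}(ii).\qed

\subsection{Lower Bound for $\OPT_2$}

\begin{proof}[Proof of Theorem~\ref{t:o2}(i)]
Let $\psi(\ell)=\ell(\ell+\delta)e^\ell$. Multiplying the two inequalities of Lemma~\ref{avg}(iii) and using (iv) gives
\[
\psi(\ell_b)\ge\frac{ab\,e^{-a}}{(a+1)(b+1)}
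\]
for every online algorithm. For $\Pa_2$, equation \eqref{p2} gives $x+y=a+\ell_b$, so $\psi(\ell_b)=xye^{-a}\le abe^{-a}$. The claim follows because $\psi$ is increasing and $\psi(c\ell)\ge c\psi(\ell)$ for $c\ge1$.
\end{proof}

For part (ii), we show that no choice of a small pool in $V$ can be adjacent to too much of $U$.

\begin{lemma}\label{cover}
For $a\ge\max\{b,1\}$ and $0<\eta<1$, every online algorithm satisfies
\[
(1-\eta)ae^{-y}\le\ell_a+(a-x)+\frac{2+y\log(2a)}{2\eta}.
\]
\end{lemma}

\begin{proof}
Fix a time $t$. Let $M$ and $N$ be the numbers of alive agents of $U$ and $V$. With probability $1-o(1)$ we have $N\le2an$; condition on such values of $M$ and $N$.

For a set $X$ of $k$ alive agents of $V$, let $I(X)$ count the alive agents of $U$ with no neighbor in $X$. It is binomial with mean $\mu_k=M(1-p)^k$. Put $E_k=2n+k\log(2a)$. Since $\eta\mu_k+E_k/(2\eta)\ge\sqrt{2\mu_kE_k}$, the Chernoff bound shows that
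\begin{equation}\label{chern}
I(X)\ge(1-\eta)\mu_k-\frac{E_k}{2\eta}
\end{equation}
fails with probability at most $e^{-E_k}$. The number of sets of size $k$ is
\[
\binom Nk\le\Big(1+\frac1{2a}\Big)^N(2a)^k\le e^n(2a)^k.
\]
So \eqref{chern} holds for all $X$ simultaneously, except with probability $(2an+1)e^{-n}$. In particular it holds for the pool of $V$.

Take expectations, average over $t$, and apply Jensen's inequality. In the limit, the average of $\E[I]/n$ is at least $(1-\eta)ae^{-y}-(2+y\log(2a))/(2\eta)$. The agents counted by $I$ who are outside the pool contribute at most $a-x$. Each of the others perishes at rate one, so they contribute at most $\ell_a$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:o2}(ii)]
Put $z=a-x$. By Lemma~\ref{avg}, we have $\LL_b\ge e^{z-a}/(a+1)$ and $z\ge y-\ell_b$. If $z\ge\log a$ or $\LL_b\ge e^{-a}$, we are done because $\delta\ge1$.

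Otherwise $\ell_b=o(1)$ and $y\le\log a+1$. Apply Lemma~\ref{cover} with $\eta=(\log a)/\sqrt\delta=o(1)$. It gives
\[
(1-\eta)ae^{-y}\le\delta+O\big(\eta^{-1}\log^2a\big)=(1+O(\eta))\delta .
\]
Hence $e^z\ge(1-o(1))a/\delta$, and $\LL_b\ge(1-o(1))e^{-a}/\delta$.
\end{proof}

\section{Loss of the Omniscient Algorithm}\label{s:omn}

We prove Theorem~\ref{t:omn}. Let $\alpha(G)$ be the independence number of $G$. For $q\in[0,1]$ put $h(q)=q-q\log q$. For $s\ge0$,
\begin{equation}\label{dual}
e^{-s}=\max_{0\le q\le1}\{h(q)-qs\},\qquad\text{attained only at }q=e^{-s}.
\end{equation}

Let $\mu_a,\mu_b$ be finite measures on standard Borel spaces of types, and let $\kappa$ be a measurable $\{0,1\}$-valued function of a pair of types. Define a bipartite graph $G_n$ as follows. Its sides $U,V$ are independent Poisson processes of intensities $n\mu_a,n\mu_b$. Each pair $u,v$ is joined independently with probability $\kappa(u,v)/n$. For measurable functions $r,q$ from types to $[0,1]$, put
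\[
J(r,q)=\int h(r)\,d\mu_a+\int h(q)\,d\mu_b-\iint\kappa(u,v)\,r(u)q(v)\,d\mu_a\,d\mu_b .
\]

\begin{proposition}\label{alpha}
$\E[\alpha(G_n)]/n\to\sup_{r,q}J(r,q)$.
\end{proposition}

The proof is in Appendix~\ref{s:app}.

\subsection{Reduction to a Circle}

Let $\Gamma$ be the graph on all agents in which two agents are adjacent if they are compatible and their lifetimes overlap. The omniscient algorithm can realize exactly the matchings of $\Gamma$. By K\H{o}nig's theorem, a maximum matching misses $\alpha(\Gamma)-|U|$ agents of $V$. Hence
\[
\ell_b(\OMN)=\frac{\E[\alpha(\Gamma)]}{nT}-a+O(1/T).
\]

Fix $H$, and let $\Gamma_H$ be the same model on a circle of length $H$. An agent has a type $(t,\sigma)$, with intensity $ane^{-\sigma}\,dt\,d\sigma$ for $U$ and $bne^{-\sigma}\,dt\,d\sigma$ for $V$. She occupies the arc $[t,t+\sigma]$, and $\kappa$ indicates that two arcs meet.

Cut $[0,T]$ into blocks of length $H$ and delete the agents alive at the end of a block. Each full block then has the law of $\Gamma_H$ with the arcs through $0$ deleted. Each of these deletions removes at most $(a+b)n$ agents in expectation. Therefore
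\begin{equation}\label{blocks}
\frac{\E[\alpha(\Gamma)]}{nT}=\frac{\E[\alpha(\Gamma_H)]}{nH}+O\Big(\frac1H+\frac HT\Big),
\end{equation}
and Proposition~\ref{alpha} applies to $\Gamma_H$.

\subsection{Removing the Time Coordinate}

Given $r$ and $q$, let $\omega\mapsto r_\omega(\sigma)$ be the increasing rearrangement of $r(\cdot,\sigma)$ on $(0,1)$. Let $\omega\mapsto q_\omega(\tau)$ be the decreasing rearrangement of $q(\cdot,\tau)$. For every shift $\xi$, the Hardy--Littlewood inequality gives
\[
\frac1H\int_0^Hr(t,\sigma)\,q(t+\xi,\tau)\,dt\ge\int_0^1r_\omega(\sigma)\,q_\omega(\tau)\,d\omega .
\]
The kernel depends on the arrival times only through their difference, and rearrangement preserves the integrals of $h$. Thus $J(r,q)\le\int_0^1J(r_\omega,q_\omega)\,d\omega$. So the supremum may be taken over functions of the lifetime alone.

Arcs of lengths $\sigma$ and $\tau$ meet for a set of shifts of measure $\min\{\sigma+\tau,H\}$. Letting $H\to\infty$ in \eqref{blocks} shows that $\ell_b(\OMN)+a$ converges to the supremum $\alpha^*$ of
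\[
a\int_0^\infty h(r(\sigma))e^{-\sigma}d\sigma+b\int_0^\infty h(q(\tau))e^{-\tau}d\tau-ab\iint(\sigma+\tau)\,r(\sigma)q(\tau)\,e^{-\sigma-\tau}d\sigma\,d\tau .
\]

By \eqref{dual}, the unique best $q$ for a given $r$ is $q(\tau)=e^{-x-z\tau}$, and the unique best $r$ for a given $q$ is $r(\sigma)=e^{-y-w\sigma}$, where
\[
z=a\!\int\! re^{-\sigma}d\sigma,\quad x=a\!\int\!\sigma re^{-\sigma}d\sigma,\quad
w=b\!\int\! qe^{-\tau}d\tau,\quad y=b\!\int\!\tau qe^{-\tau}d\tau .
\]
We may therefore restrict to exponential functions with parameters in a compact set, so the supremum is attained. At a maximizer each function is the best one for the other. Evaluating the integrals gives
\[
z=\frac{ae^{-y}}{1+w},\qquad x=\frac z{1+w},\qquad w=\frac{be^{-x}}{1+z},\qquad y=\frac w{1+z},
\]
which is \eqref{omn}. Conversely, each solution of \eqref{omn} defines such a pair $(r,q)$. Its value is
\[
(z+zy+wx)+(w+wx+zy)-(wx+zy)=z+w+\frac{zw}{1+z}+\frac{zw}{1+w}.
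\]
This proves the exact formula.

\subsection{Large Densities}

Let $a\ge b$, and let $(z,w)$ be a maximizing solution. An agent of $V$ is isolated in $\Gamma$ with probability at least $e^{-a}/(a+1)$. Hence $\ell_b=\alpha^*-a\ge be^{-a}/(a+1)$.

By \eqref{omn}, $a=z(1+w)e^{w/(1+z)}\ge z+zw+zw/(1+z)$. Thus $\alpha^*-a\le w$, and symmetrically $\alpha^*-b\le z$. Moreover $a<\alpha^*\le2(z+w)$, so one of $z,w$ is at least $a/4$.

Suppose $z\ge a/4$. Then \eqref{omn} gives $1+w\le4$, and in turn $w\le ae^{-a/16}$. So both $z$ and $z/(1+w)$ equal $a-o(1)$. It follows that $\ell_b\le w\sim be^{-a}/(a+1)$.

Suppose $w\ge a/4$. The same argument gives $z\sim ae^{-b}/(b+1)$ and $z=o(1)$. Since $0<\ell_b\le z-\delta$, we have $\delta=o(1)$. Again $\ell_b\le(1+o(1))be^{-a}/(a+1)$. This completes the proof of Theorem~\ref{t:omn}.\qed

\section{Conclusion}\label{s:concl}

The six losses studied by Kakimura and Zhu are now known exactly for all densities. The results on $\OPT_1$ and $\OPT_2$ show that the value of departure information depends on which sides provide it and on the imbalance. Information about one side improves a balanced market by a constant factor. Information about both sides brings a market with a fixed ratio $\rho>1$ within the factor $\rho/(\rho-1)$ of omniscience.

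For $\OPT_1$ and $\OPT_2$ our sharp results are asymptotic in the density, and they omit two windows. We do not determine the short-side loss of $\OPT_1$ when $0<b-a\le\log a+O(1)$. When $0\le a-b=O(\log^2a)$, we determine that of $\OPT_2$ only up to a polynomial factor. It would also be useful to know whether the Star and Reserve algorithms achieve their losses without restarts.

\appendix
\section{Proof of Proposition~\ref{alpha}}\label{s:app}

\subsection{Preliminaries}

For a bipartite graph $G$, let $D(G)\subseteq U$ and $D'(G)\subseteq V$ be the sets of vertices missed by some maximum matching. We use the K\H{o}nig--Ore and Dulmage--Mendelsohn theorems~\cite{LPl} in the following form. The maximum of $|X|-|N(X)|$ over $X\subseteq U$ equals $\alpha(G)-|V|$, and $D(G)$ is the unique inclusion-minimal maximizer. In particular,
\begin{equation}\label{dm}
\alpha(G)=|D(G)|+|V\setminus N(D(G))|.
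\end{equation}

\begin{lemma}\label{mono}
Let $v$ be a new vertex added to $V$.
\begin{itemize}
\item[(i)] For $u\in U$, we have $D(G-u)\subseteq D(G)$.
\item[(ii)] If $v$ has no neighbor in $D(G)$, then $D(G+v)=D(G)$, $v\in D'(G+v)$, and $\alpha$ increases by one.
\item[(iii)] If $v$ has a neighbor $u\in D(G)$, then $D(G-u)\subseteq D(G+v)$, $v\notin D'(G+v)$, and $\alpha$ is unchanged.
\end{itemize}
The same statements hold with the sides exchanged.
\end{lemma}

\begin{proof}
(i) If $u\in D(G)$, maximum matchings of $G-u$ are maximum in $G$. Otherwise $D(G)$ remains the minimal maximizer after $u$ is deleted.

(ii) The function $|X|-|N(X)|$ does not increase anywhere and is unchanged at $D(G)$. So $D(G)$ remains the minimal maximizer, and the matching number is unchanged.

(iii) Adding $uv$ to any maximum matching of $G-u$ gives a maximum matching of $G+v$, with one more edge than a maximum matching of $G$.
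\end{proof}

We also use two formulas for a Poisson process $\Pi$ of finite intensity $\lambda$~\cite{LP}. The Mecke formula is $\E\sum_{v\in\Pi}F(v,\Pi)=\int\E F(v,\Pi+v)\,d\lambda(v)$, and it can be iterated for pairs of distinct points. If $\lambda$ varies smoothly with a parameter, the derivative of $\E F(\Pi)$ is $\int\E[F(\Pi+v)-F(\Pi)]\,d\dot\lambda(v)$. An added vertex always receives fresh independent edges.

Write $\cK q(u)=\int\kappa(u,v)q(v)\,d\mu_b(v)$. By \eqref{dual},
\[
J^*:=\sup_{r,q}J(r,q)=\sup_q\Big\{\int h(q)\,d\mu_b+\int e^{-\cK q}\,d\mu_a\Big\}.
\]
For a type $v$, put
\[
s_G(v)=\frac1n\sum_{u\in D(G)}\kappa(u,v),\qquad q_G(v)=e^{-s_G(v)}.
\]
Given $G$, the number of neighbors in $D(G)$ of an added vertex $v$ is binomial. Its law is within total variation distance $|U|/n^2$ of $\mathrm{Poisson}(s_G(v))$. This error has expectation $O(1/n)$.

\subsection{The Lower Bound}

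Fix $q$. For $0\le t\le1$, let $G^{(t)}$ have intensities $ne^{-(1-t)\cK q}\mu_a$ and $tn\mu_b$, and put $\varphi(t)=\E[\alpha(G^{(t)})]/n$. Then $\varphi(0)=\int e^{-\cK q}d\mu_a$. By Lemma~\ref{mono} and the two Poisson formulas, with $G=G^{(t)}$,
\[
\varphi'(t)=\E\int e^{-s_G}d\mu_b+\frac1n\E\sum_{u\in D(G)}\cK q(u)+o(1)
=\E\int\big(e^{-s_G}+qs_G\big)\,d\mu_b+o(1).
\]
By \eqref{dual}, this is at least $\int h(q)\,d\mu_b-o(1)$, uniformly in $t$. Integrating and taking the supremum over $q$ gives $\liminf\E[\alpha(G_n)]/n\ge J^*$.

\subsection{The Upper Bound}

Let $G$ have intensities $\theta n\mu_a$ and $n\mu_b$. For $u\in U$, put $C(u)=D(G)\setminus D(G-u)$. By Lemma~\ref{mono}(i) and the Poisson formulas,
\[
\theta\,\frac{d}{d\theta}\E|D(G)|=\E\sum_{u\in U}|C(u)|.
\]
Since $\E|D(G)|=O(n)$, there is a $\theta\in[1-n^{-1/2},1]$ with
\begin{equation}\label{pin}
\E\sum_{u\in U}|C(u)|=O(n^{3/2}).
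\end{equation}
Fix this $\theta$. Then $\E[\alpha(G_n)]\le\E[\alpha(G)]+O(\sqrt n)$. We bound the two terms of \eqref{dm}.

\paragraph{The second term}
Suppose that an added vertex $v$ has distinct neighbors $u,u'\in D(G)$ with $u'\notin C(u)$. Then $u'\in D(G+v)$ by Lemma~\ref{mono}(iii), so $v\in N(D(G+v))$. By \eqref{pin}, the probability that $v$ has distinct neighbors $u,u'$ with $u'\in C(u)$ is $O(n^{-1/2})$. Apart from this event, $v\notin N(D(G+v))$ requires that $v$ have at most one neighbor in $D(G)$. Since $\Pr[\mathrm{Poisson}(s)\le1]=h(e^{-s})$, the Mecke formula gives
\begin{equation}\label{second}
\frac1n\E|V\setminus N(D(G))|\le\E\int h(q_G)\,d\mu_b+o(1).
\end{equation}

\paragraph{The first term}
Fix a type $u_0$ of the side $U$, and put
\[
Y=\frac1n\sum_{v\in D'(G)}\kappa(u_0,v),\qquad Z=\cK q_G(u_0).
\]
We claim that $\E(Y-Z)^2=o(1)$, uniformly in $u_0$.

By Lemma~\ref{mono}, an added vertex $v$ lies in $D'(G+v)$ exactly when it has no neighbor in $D(G)$. In that case $D$, and hence $Z$, is unchanged. The Mecke formula therefore gives $\E[YZ]=\E[Z^2]+o(1)$.

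Next add two vertices $v,v'$, and suppose that both lie in $D'(G+v+v')$. Then $v$ has no neighbor in $D(G+v')$, and $v'$ has none in $D(G+v)$. If one of them has no neighbor in $D(G)$, then neither does the other, by Lemma~\ref{mono}(ii). Otherwise they have neighbors $u,u'\in D(G)$, respectively, and $u'\in C(u)$ by Lemma~\ref{mono}(iii). The latter case has probability $O(n^{-1/2})$ by \eqref{pin}. So both lie in $D'(G+v+v')$ with probability at most $\E[q_G(v)q_G(v')]+o(1)$. The Mecke formula for pairs gives $\E[Y^2]\le\E[Z^2]+o(1)$, the diagonal terms contributing $O(1/n)$. This proves the claim.

An added vertex of type $u_0$ lies in $D(G+u_0)$ exactly when it has no neighbor in $D'(G)$. This has probability $\E(1-1/n)^{nY}\le\E e^{-Y}\le\E e^{-Z}+o(1)$. Hence
\begin{equation}\label{first}
\frac1n\E|D(G)|\le\E\int e^{-\cK q_G}\,d\mu_a+o(1).
\end{equation}
Adding \eqref{second} and \eqref{first} and using \eqref{dm} gives $\E[\alpha(G)]/n\le J^*+o(1)$.\qed

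\end{document}
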